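\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\brank}{brank}
\DeclareMathOperator{\Han}{Han}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mO}{\mathcal{O}}

\begin{document}
\title{Ranks and Decompositions of Multilevel Hankel Tensors}
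\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-level Hankel tensor is indexed by lattice points of $\N^k$, and its entries depend only on the sum of the indices. Nie and Ye compared the cp rank with the Vandermonde ranks for $k=1$. This article makes the comparison for every $k$. The order $m$ must be large in terms of $k$, but the dimension and the rank are unrestricted. We prove that the Vandermonde border rank of every $k$-level Hankel tensor is at most $1+O_k(m^{-1/2})$ times its cp rank, and that the error term can be removed when $k=2$. For a generic $k$-level Hankel tensor of order $m\ge 4^{k+11}$, the cp rank, symmetric rank, Vandermonde rank and Vandermonde border rank are equal, and every shortest cp decomposition is a Vandermonde decomposition. The order has to grow with $k$ for this to hold.
\end{abstract}

\keywords{Multilevel Hankel tensor, cp rank, border rank, Vandermonde decomposition}
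\subjclass[2020]{15A69, 14N07}

\maketitle

\section{Introduction}

\subsection{Ranks of tensors}

We work with tensors in $(\C^n)^{\otimes m}$, and call $m$ the order and $n$ the dimension. The \emph{cp rank} $\rank(\mH)$ is the least number of rank one tensors $v_1\otimes\cdots\otimes v_m$ that add up to $\mH$. A sum of this length is a \emph{rank decomposition}. If $\mH$ is symmetric and only terms $v^{\otimes m}$ are allowed, we get the \emph{symmetric rank} $\rank_S(\mH)$. The \emph{border rank} $\brank(\mH)$ is the least $r$ such that $\mH$ is a limit of tensors of rank at most $r$, and $\brank_S(\mH)$ is obtained from $\rank_S$ in the same way.

The terms of a rank decomposition need not share the structure of their sum. For instance, Comon's conjecture that $\rank=\rank_S$ on symmetric tensors is false \cite{Shitov,Lovitz}. This article studies how much can be saved by giving up the Hankel structure.

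\subsection{Multilevel Hankel tensors}

Fix positive integers $k_1,\dots,k_u$ and $a_1,\dots,a_u$. Put $k:=k_1+\cdots+k_u$ and
\[
\mathbb A:=\big\{(\alpha^{(1)},\dots,\alpha^{(u)})\in\N^{k_1}\times\cdots\times\N^{k_u}:\ |\alpha^{(\sigma)}|\le a_\sigma\text{ for all }\sigma\big\},\qquad n:=\#\mathbb A,
\]
where $|\cdot|$ is the sum of the coordinates. We index the coordinates of $\C^n$ by $\mathbb A$. A tensor $\mH$ is a \emph{$k$-level Hankel tensor} if there are numbers $h_\alpha$ with
\[
\mH_{\alpha_1\dots\alpha_m}=h_{\alpha_1+\cdots+\alpha_m}\qquad(\alpha_1,\dots,\alpha_m\in\mathbb A).
\]
Ordinary Hankel tensors \cite{Qi,NY} are the case $k=1$. If all $k_\sigma=1$, we get block Hankel tensors with $k$ nested levels of blocks. If $u=a_1=1$, we get all symmetric tensors of dimension $k+1$. For fixed $k$, the dimension $n$ can be arbitrarily large.

Let $V\subseteq\PP^{n-1}$ be the closure of the set of points $[(t^\alpha)_{\alpha\in\mathbb A}]$, $t\in\C^k$. It is the Segre--Veronese embedding of $\PP^{k_1}\times\cdots\times\PP^{k_u}$ of degree $(a_1,\dots,a_u)$. It has dimension $k$ and is cut out by quadrics. For a subvariety $X\subseteq V$ with affine cone $\hat X\subseteq\C^n$, put
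\[
\Han^m(X):=\spn\{z^{\otimes m}:z\in\hat X\}.
\]
Then $\Han^m(V)$ is the space of $k$-level Hankel tensors, and its dimension is
\[
N_m:=\prod_{\sigma=1}^u\binom{ma_\sigma+k_\sigma}{k_\sigma}.
\]

\begin{definition}
An \emph{$X$-term} is a tensor $z^{\otimes m}$ with $0\ne z\in\hat X$. For $\mH\in\Han^m(X)$, let $\rank_X(\mH)$ be the least number of $X$-terms with sum $\mH$, and let $\brank_X(\mH)$ be the corresponding border rank. A sum of $V$-terms is a \emph{Vandermonde decomposition}. We call $\rank_V$ the \emph{Vandermonde rank} and $\brank_V$ the \emph{Vandermonde border rank}.
\end{definition}

By definition,
\begin{equation}\label{eq:chain}
\rank(\mH)\le\rank_S(\mH)\le\rank_X(\mH).
\end{equation}

The case $k=1$ is now well understood. Nie and Ye \cite{NY} proved that $\rank$, $\rank_S$, $\rank_V$ and the three border ranks agree for a generic Hankel tensor when $m$ is even or $m=3$. For even $m$ they proved this for every tensor with $\rank_V=\brank_V$. According to Li \cite[Section 1.3]{Li}, Colbrook has settled the generic case in the remaining odd orders. By the same account, Holden has found a common formula for the cp rank and the symmetric rank of every Hankel tensor, and has shown that the border ranks always agree. Li \cite{Li} proves additivity theorems for Hankel summands.

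Much less is known for $k\ge2$. Vandermonde decompositions correspond to Waring decompositions of multihomogeneous forms (cf.~\cite{BKM}), and the generic Vandermonde rank is $\lceil N_m/(k+1)\rceil$ for $m\ge5$. The difficulty is to bound the cp rank from below. Flattenings give equalities for small ranks \cite{CMM}. But no flattening has rank above $N_{\lfloor m/2\rfloor}\approx 2^{-k}N_m$, and $2^{-k}<1/(k+1)$ once $k\ge2$. Buczy\'nski, Ginensky and Landsberg \cite{BGL} proved that $\brank_S=\brank_X$ for smooth $X$, in a range where the border rank is at most about the order.

\subsection{Contributions}

We consider two questions about $k$-level Hankel tensors.
\begin{itemize}
\item How far below the Vandermonde border rank can the cp rank of a given tensor be?
\item What are the cp rank and the rank decompositions of a generic tensor?
\end{itemize}
All bounds below are independent of the dimension $n$, as in the theorem of Nie and Ye.

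First, we prove in Theorem~\ref{thm:all} that \emph{every} $k$-level Hankel tensor of order $m\ge8(k+2)^2$ satisfies
\[
\brank_V(\mH)\le\Big(1+\frac{16(k+2)^{k+3}}{\sqrt m}\Big)\rank(\mH).
\]

Second, for $k=2$ and $m$ above an absolute constant, we prove in Theorem~\ref{thm:two} that $\brank_V(\mH)\le\rank(\mH)$ for every $\mH$, and we determine when equality holds. It follows that $\rank=\rank_S=\rank_V$ whenever $\rank_V=\brank_V$. This is a two-level version of the criterion of Nie and Ye.

Third, for $m\ge4^{k+11}$ and generic $\mH$, we prove in Corollary~\ref{cor:generic} that
\[
\rank(\mH)=\rank_S(\mH)=\rank_V(\mH)=\brank_V(\mH)=\Big\lceil\frac{N_m}{k+1}\Big\rceil,
\]
and that all rank decompositions are Vandermonde decompositions. In large order, the same holds with any irreducible projective variety of positive dimension in place of $V$.

These results have two limitations. They need a large order, and we have not optimized the constants; Example~\ref{ex:order} shows that the order must be at least about $k/\log k$. They also do not determine $\brank$ or $\brank_S$; Example~\ref{ex:border} shows that these can be smaller than the cp rank if $V$ is replaced by a singular curve.

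Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:cat} studies tensors with a catalecticant of small rank. Sections~\ref{sec:all} and~\ref{sec:generic} prove the main results, and Section~\ref{sec:end} lists open questions. All three results rest on Lemma~\ref{lem:main}, which is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
We write $[s]=\{1,\dots,s\}$, and $U^\perp$ for the annihilator of a subspace $U$ in the dual space. A property holds for a \emph{generic} point if it holds on a dense Zariski open set. Throughout, $X\subseteq V$ is an irreducible subvariety of dimension $d\ge1$, which is the common zero set in $\PP^{n-1}$ of some forms of degree $e\ge2$. In the main case $X=V$ we have $d=k$ and take $e=2$.

\subsection{Forms and catalecticants}

Let $R=\bigoplus_jR_j$ be the homogeneous coordinate ring of $V$. Thus $R_j$ consists of the multihomogeneous forms of degree $(ja_1,\dots,ja_u)$, and $R_1=(\C^n)^*$. Its dimension $N_j=\prod_\sigma\prod_{\nu=1}^{k_\sigma}(1+ja_\sigma/\nu)$ is a product of $k$ factors linear in $j$, so
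\begin{equation}\label{eq:growth}
N_j/N_m\ge(j/m)^k\qquad(0\le j\le m).
\end{equation}
We identify $\Han^m(V)$ with $R_m^*$, so that $z^{\otimes m}$ is evaluation at $z$. A form $f\in R_j$ acts by contraction: $(f\cdot\mH)(g)=\mH(fg)$ for $g\in R_{m-j}$. The $j$-th \emph{catalecticant} is the map
\[
C_j(\mH):R_j\to\Han^{m-j}(V),\qquad f\mapsto f\cdot\mH .
\]
Its matrix $(h_{\alpha+\beta})$ is a submatrix of a flattening of $\mH$. Hence $\rank C_j(\mH)\le\rank(\mH)$.

\begin{lemma}\label{lem:one}
If $b\ge e$, every rank one tensor in $\Han^b(X)$ is an $X$-term.
\end{lemma}
\begin{proof}
The tensor is symmetric, so it equals $v^{\otimes b}$ for some $v$. Every form of degree $b$ that vanishes on $X$ then vanishes at $v$, so $v\in\hat X$.
\end{proof}

\subsection{Two averaging inequalities}

The next lemma is the reason why our constants do not depend on $n$. The product $U_1U_2$ of two subspaces means the span of the products of their elements.

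\begin{lemma}\label{lem:avg}
\begin{itemize}
\item[(i)] For subspaces $U_1\subseteq R_{j_1}$ and $U_2\subseteq R_{j_2}$,
\[
\frac{\codim U_1U_2}{N_{j_1+j_2}}\le\frac{\codim U_1}{N_{j_1}}+\frac{\codim U_2}{N_{j_2}}.
\]
\item[(ii)] Let $W\subseteq R_j^*$ be a subspace and $1\le c\le j$. For generic $\ell\in R_1$, the kernel of contraction by $\ell^c$ on $W$ has dimension at most $(kc/j)\dim W$.
\end{itemize}
\end{lemma}
\begin{proof}
The compact group $\prod_\sigma \mathrm U(k_\sigma+1)$ acts irreducibly on each $R_j^*$. Fix invariant Hermitian products, and write $\Pi_W$ for the orthogonal projection onto $W$. For any two subspaces, $\dim(W\cap W')\le\operatorname{tr}(\Pi_W\Pi_{W'})$.

(i) The dual of multiplication embeds $R_{j_1+j_2}^*$ as an invariant subspace $W$ of $R_{j_1}^*\otimes R_{j_2}^*$. We have $(U_1U_2)^\perp=W\cap W'$, where $W'=U_1^\perp\otimes R_{j_2}^*+R_{j_1}^*\otimes U_2^\perp$. Moreover,
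\[
\Pi_{W'}\preceq\Pi_{U_1^\perp}\otimes1+1\otimes\Pi_{U_2^\perp}.
\]
By Schur's lemma, the two partial traces of $\Pi_W$ are the scalars $N_{j_1+j_2}/N_{j_1}$ and $N_{j_1+j_2}/N_{j_2}$. Taking the trace against $\Pi_W$ gives the claim.

(ii) For $\ell\ne0$, the kernel $W_\ell$ of contraction by $\ell^c$ on $R_j^*$ has dimension $N_j-N_{j-c}$, because $R$ is a domain. By Schur's lemma, the average of $\Pi_{W_\ell}$ over the orbit of $\ell$ is the scalar $1-N_{j-c}/N_j$. This is at most $kc/j$ by \eqref{eq:growth}. So the bound holds for some $\ell$, and then for generic $\ell$ by semicontinuity.
\end{proof}

\subsection{Results from algebraic geometry}

We use three known results. The first concerns dimensions of secant varieties.

\begin{theorem}\label{thm:secant}
Let $N=\dim\Han^m(X)$. A generic $\mH\in\Han^m(X)$ has $\rank_X(\mH)=\lceil N/(d+1)\rceil$ in each of the following cases:
\begin{itemize}
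\item[(i)] $X=V$ and $m\ge5$ \cite{AH95,GO,ABGO};
\item[(ii)] $X$ is a curve (classical);
\item[(iii)] $m$ is large enough in terms of $X$ (\cite[Theorem 1.1]{AH00} with Terracini's lemma).
\end{itemize}
In these cases, $\brank_X(\mH)\le\lceil N/(d+1)\rceil$ for every $\mH\in\Han^m(X)$.
\end{theorem}

An \emph{arc} is a holomorphic germ $\gamma:(\C,0)\to\hat V\setminus\{0\}$. For a nonzero subspace $U\subseteq R_j$, put $b_U(\gamma):=\min_{g\in U}\ord_tg(\gamma(t))$ and
\begin{equation}\label{eq:M}
M_U:=\{f\in R_m:\ \ord_tf(\gamma(t))\ge(k+1)b_U(\gamma)\text{ for all arcs with }0<b_U(\gamma)<\infty\}.
\end{equation}

\begin{theorem}[{\cite{EL}, \cite[Theorem 9.6.31]{Laz04}}]\label{thm:division}
If $m\ge(k+1)j$, then $M_U\subseteq UR_{m-j}$.
\end{theorem}

This is the global division theorem of Skoda type, applied to $V$. Indeed, let $\mathfrak a$ be the base ideal of $U$. An element of $M_U$ lies in the integral closure of $\mathfrak a^{k+1}$, hence in the multiplier ideal of $\mathfrak a^{k+1}$. The theorem divides such a section by $U$, provided that $(m-(k+1)j)H-K$ is ample, where $H$ and $K$ are the hyperplane and canonical classes of $V$. This holds because $-K$ is ample.

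The last result consists of the two ingredients of Reider's method \cite{Reider}; see \cite{Laz97}.

\begin{theorem}\label{thm:reider}
Let $L$ be an ample divisor on a smooth projective surface with canonical class $K$.
\begin{itemize}
\item[(i)] \textup{(Serre, Griffiths--Harris)} Let $Z$ be a nonempty finite set. Suppose that every section of $K+L$ vanishing at all but one point of $Z$ vanishes on $Z$. Then there is an exact sequence $0\to\mO\to\mathcal F\to\mathcal I_Z(L)\to0$ with $\mathcal F$ a vector bundle.
\item[(ii)] \textup{(Bogomolov)} If a rank two bundle $\mathcal F$ has $c_1=L$ and $4c_2<L^2$, there is an exact sequence $0\to\mO(A)\to\mathcal F\to\mathcal I_W(L-A)\to0$ with $W$ a finite scheme, $(2A-L)^2>0$ and $(2A-L)\cdot L>0$.
\end{itemize}
\end{theorem}

\section{Vandermonde border ranks and catalecticants}\label{sec:cat}

The error terms in our proofs are tensors with a catalecticant of small rank. We show here that such tensors have small Vandermonde border rank and depend on few parameters.

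\begin{proposition}\label{prop:border}
If $1\le j\le m/(k+1)$, then every $\mE\in\Han^m(V)$ satisfies
\[
\brank_V(\mE)\le(k+1)(m/j)^k\rank C_j(\mE).
\]
\end{proposition}
\begin{proof}
Let $U=\ker C_j(\mE)$. If $U=0$, the right side is at least $N_m$ by \eqref{eq:growth}, and there is nothing to prove. Otherwise let $M=M_U$ and $\mu=\dim M^\perp$. By Theorem~\ref{thm:division}, $\mE\in M^\perp$. Since $M\supseteq U^{k+1}R_{m-(k+1)j}$, Lemma~\ref{lem:avg}(i) and \eqref{eq:growth} give
\[
\mu\le(k+1)(m/j)^k\rank C_j(\mE).
\]
It remains to show that all elements of $M^\perp$ have Vandermonde border rank at most $\mu$. We may assume $\mu>0$.

As $R_m$ has finite dimension, finitely many arcs $\gamma_1,\dots,\gamma_l$ suffice in \eqref{eq:M}. After substituting powers of $t$ for $t$, we may assume that $(k+1)b_U(\gamma_\nu)$ is the same number $w$ for all $\nu$. Let $O=\C\{t\}$ be the ring of convergent power series. Consider the $O$-submodule of $R_m^*\otimes O/(t^w)$ generated by
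\begin{equation}\label{eq:gens}
\gamma_\nu(\lambda t)^{\otimes m}\qquad(\nu\in[l],\ \lambda\in\C).
\end{equation}
It lies in $M^\perp\otimes O/(t^w)$. Since $O$ is a discrete valuation ring, it is generated by at most $\mu$ elements. By Nakayama's lemma, these can be chosen among \eqref{eq:gens}. Call them $z_i(t)^{\otimes m}$.

Let $\mathcal K$ be the set of $f=\sum_cf_ct^c\in R_m\otimes O$ with $f(z_i(t))=0$ for all $i$. It is a saturated submodule, so its values $\mathcal K(t)\subseteq R_m$ form a holomorphic vector bundle near $t=0$. For small $t\ne0$, the space $\mathcal K(t)^\perp$ is spanned by the $z_i(t)^{\otimes m}$. Thus all elements of $\mathcal K(0)^\perp$ have Vandermonde border rank at most $\mu$.

If $f\in\mathcal K$, then $f(\gamma_\nu(\lambda t))\equiv0\pmod{t^w}$ for all $\nu$ and $\lambda$. For $c<w$, the coefficient of $\lambda^ct^c$ in this series is the coefficient of $t^c$ in $f_0(\gamma_\nu(t))$. It must vanish, so $f_0\in M$. Hence $\mathcal K(0)\subseteq M$ and $M^\perp\subseteq\mathcal K(0)^\perp$.
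\end{proof}

\begin{proposition}\label{prop:dim}
For $0<j<m$ and $\rho\ge0$, the variety $\Sigma_{j,\rho}:=\{\mE\in\Han^m(V):\rank C_j(\mE)\le\rho\}$ satisfies
\[
\dim\Sigma_{j,\rho}\le\Big(\Big(\frac mj\Big)^k+\Big(\frac m{m-j}\Big)^k\Big)\rho .
\]
\end{proposition}
\begin{proof}
We use the usual description of the tangent space (cf.~\cite{IK}). Let $\mE$ be a generic point of a component, and put $U=\ker C_j(\mE)$ and $U'=\ker C_{m-j}(\mE)$. Both have codimension at most $\rho$. The rank of $C_j$ is constant near $\mE$ on the component, so every tangent vector annihilates $UU'$. Now apply Lemma~\ref{lem:avg}(i) and \eqref{eq:growth}.
\end{proof}

\section{Rank relations for all tensors}\label{sec:all}

If we delete the $X$-terms from a decomposition of a tensor in $\Han^m(X)$, the remaining sum is still in $\Han^m(X)$. The following lemma replaces this sum by a combination of $X$-terms, up to a small error. It does so in two ways, with the same points and different coefficients.

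\begin{lemma}\label{lem:main}
Suppose that $D:=\lceil\sqrt{em}\,\rceil\le m/4$, and let $\Omega$ be a nonempty set of integers in $[1,m/2]$. Let $\mH\in\Han^m(X)$ be a sum of $s$ rank one tensors, none of which is an $X$-term. Then there are $j\in\Omega$, an integer $0\le g\le s$, vectors $z_1,\dots,z_g\in\hat X\setminus\{0\}$ and scalars $c_i\ne c_i'$ $(i\in[g])$ such that
\begin{equation}\label{eq:two}
\mH=\sum_{i=1}^gc_iz_i^{\otimes m}+\mE=\sum_{i=1}^gc_i'z_i^{\otimes m}+\mE',
\end{equation}
where $C_j(\mE)$ and $C_j(\mE')$ both have rank at most
\[
\rho:=\Big(\frac4{\#\Omega}+\frac{8k}m\Big)Ds .
\]
\end{lemma}

We postpone the proof to the Appendix.

\subsection{Any number of levels}

\begin{theorem}\label{thm:all}
If $m\ge8(k+2)^2$, then every $k$-level Hankel tensor $\mH$ of order $m$ satisfies
\[
\brank_V(\mH)\le\Big(1+\frac{16(k+2)^{k+3}}{\sqrt m}\Big)\rank(\mH).
\]
\end{theorem}
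\begin{proof}
Take a rank decomposition of length $r$, and let $s$ be the number of its terms that are not $V$-terms. Apply Lemma~\ref{lem:main} to the sum of these terms, with $X=V$ and $\Omega$ the set of integers in $[\frac m{k+2},\frac m{k+1}]$. Here $D\le2\sqrt m\le m/4$ and $\#\Omega\ge\frac m{2(k+1)(k+2)}$. Therefore
\[
\rho\le8\big((k+1)(k+2)+k\big)\frac{Ds}m\le\frac{16(k+2)^2s}{\sqrt m}.
\]
By \eqref{eq:two} and Proposition~\ref{prop:border}, $\brank_V(\mH)\le(r-s)+g+(k+1)(k+2)^k\rho$. The claim follows from $g\le s\le r$.
\end{proof}

In particular, if $\rank_V(\mH)=\brank_V(\mH)$, then $\rank(\mH)$, $\rank_S(\mH)$ and $\rank_V(\mH)$ agree up to a factor $1+O_k(m^{-1/2})$. One cannot put $\rank_V$ on the left side of Theorem~\ref{thm:all}. For $k=1$, the tensor whose only nonzero parameter is $h_1$ has cp rank at most $m$ and Vandermonde rank $m(n-1)$ \cite[Section 3]{NY}.

\subsection{The two-level case}

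Now let $k=2$, so that $V$ is $\PP^2$ or $\PP^1\times\PP^1$. The two expressions in \eqref{eq:two} give an approximate linear relation among the $z_i^{\otimes m}$. On a surface, a relation can be used to shorten a decomposition by a constant factor.

\begin{lemma}\label{lem:circuit}
Let $k=2$, $m\ge20$ and $9m/10\le m'\le m$. Let $z_1,\dots,z_l\in\hat V\setminus\{0\}$ be such that $z_1^{\otimes m'},\dots,z_l^{\otimes m'}$ is a minimal linearly dependent family. Then every linear combination of $z_1^{\otimes m},\dots,z_l^{\otimes m}$ has Vandermonde border rank at most $9l/10$.
\end{lemma}
\begin{proof}
If two of the $z_i$ are proportional, then $l=2$ and the claim is clear. Otherwise they define a set $Z\subset V$ of $l$ points. Any $m'+1$ distinct points impose independent conditions in degree $m'$, so $l\ge m'+2\ge20$. Put $\lambda=m/m'\le10/9$ and $L=m'H-K$. The linear relation has no zero coefficient. Thus Theorem~\ref{thm:reider}(i) gives a bundle $\mathcal F$ with $c_1=L$ and $c_2=l$.

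Suppose first that $L^2\le4l$. By Riemann--Roch, $N_{m'}=1+(L+K)\cdot L/2\le L^2/2\le2l$. By Theorem~\ref{thm:secant}(i) and \eqref{eq:growth}, every tensor in $\Han^m(V)$ has Vandermonde border rank at most $\frac23\lambda^2l+1\le\frac9{10}l$.

Suppose now that $L^2>4l$, and take $A$ from Theorem~\ref{thm:reider}(ii). As $A\cdot L>0$, there is no nonzero map $\mO(A)\to\mO$. So the composite $\mO(A)\to\mathcal F\to\mathcal I_Z(L)$ is nonzero, and it defines a curve $Y\in|L-A|$ containing $Z$. Computing $c_2$ gives $l\ge(L-Y)\cdot Y$. On $V$, effective divisors are nef, and a class with positive square and positive degree is ample. Hence $L-2Y=2A-L$ is ample, and so is $mH-K-Y=(m-m')H+(L-2Y)+Y$.

For $Y'\in|Y|$, let $W_{Y'}\subseteq R_m^*$ be the annihilator of the forms divisible by the equation of $Y'$. These spaces form a vector bundle over $|Y|$, and $W_Y$ contains all $z_i^{\otimes m}$. By Kodaira vanishing and Riemann--Roch,
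\[
\dim W_{Y'}=mH\cdot Y-\tfrac12Y\cdot(Y+K)\le\lambda L\cdot Y-\tfrac12Y^2\le(2\lambda-\tfrac12)(L-Y)\cdot Y\le(2\lambda-\tfrac12)\,l .
\]
The middle inequality is equivalent to $(\lambda-\frac12)(L-2Y)\cdot Y\ge0$.

An upper bound on border rank is a closed condition, so it suffices to prove it on $W_{Y'}$ for generic $Y'$. Such a curve is smooth, and it is either irreducible or a union of fibers of one ruling of $\PP^1\times\PP^1$. In the first case $W_{Y'}=\Han^m(Y')$, and Theorem~\ref{thm:secant}(ii) gives the bound $(\lambda-\frac14)l+\frac12\le\frac9{10}l$. In the second case, suppose that there are $b$ fibers, each of degree $a$ in $\PP^{n-1}$. Then $Y^2=0$ and $l\ge L\cdot Y=b(m'a+2)$. Theorem~\ref{thm:secant}(ii), applied to each fiber, gives the bound $b(ma+2)/2\le\lambda l/2$.
\end{proof}

\begin{theorem}\label{thm:two}
Every two-level Hankel tensor $\mH$ of order $m\ge10^{18}$ satisfies
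\[
\brank_V(\mH)\le\rank(\mH).
\]
Equality holds if and only if $\rank_V(\mH)=\brank_V(\mH)$. In that case
\[
\rank(\mH)=\rank_S(\mH)=\rank_V(\mH)=\brank_V(\mH),
\]
and every rank decomposition of $\mH$ is a Vandermonde decomposition.
\end{theorem}
\begin{proof}
We claim that if $\mH\in\Han^m(V)$ is a sum of $s\ge1$ rank one tensors, none of them a $V$-term, then $\brank_V(\mH)<s$. By subadditivity, every decomposition that is not a Vandermonde decomposition is then strictly longer than the Vandermonde border rank of its sum. Together with \eqref{eq:chain}, this proves the theorem.

To prove the claim, apply Lemma~\ref{lem:main} with $X=V$ and $\Omega$ the set of integers in $[m/20,m/10]$. Since $\#\Omega\ge m/21$, we have
\[
\rho\le100Ds/m\le200s/\sqrt m\le s/(5\cdot10^6).
\]
Proposition~\ref{prop:border} gives $\brank_V(\mE)\le1200\rho$. Let $r$ be the Vandermonde border rank of $\sum_ic_iz_i^{\otimes m}$.

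Choose a maximal collection of pairwise disjoint subsets of $[g]$, each of which indexes a minimal dependent family of the tensors $z_i^{\otimes(m-j)}$. Let $I$ be their union. By Lemma~\ref{lem:circuit},
\begin{equation}\label{eq:r1}
r\le s-\#I/10 .
\end{equation}
By maximality, the tensors $z_i^{\otimes(m-j)}$ with $i\notin I$ are independent. Let $U\subseteq R_j$ consist of the $f$ with $f\cdot(\mE'-\mE)=0$ and $f(z_i)=0$ for all $i\in I$. Its codimension is at most $2\rho+\#I$. For $f\in U$, contracting \eqref{eq:two} gives
\[
\sum_{i\notin I}(c_i-c_i')f(z_i)z_i^{\otimes(m-j)}=0 .
\]
So $f$ vanishes at every $z_i$, and all $z_i^{\otimes m}$ lie in $(UR_{m-j})^\perp$. As $r$ is at most the dimension of their span, Lemma~\ref{lem:avg}(i) and \eqref{eq:growth} give
\begin{equation}\label{eq:r2}
r\le400(2\rho+\#I).
\end{equation}
Adding $4000$ times \eqref{eq:r1} to \eqref{eq:r2}, we get $4001r\le4000s+800\rho$. Therefore
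\[
\brank_V(\mH)\le r+1200\rho\le\frac{4000}{4001}\,s+1201\rho<s. \qedhere
\]
\end{proof}

\section{Rank relations for generic tensors}\label{sec:generic}

For generic tensors we can remove the error term for every $k$. This time the linear relation is used to reduce the number of parameters per term from $1+d$ to $1+d/2$.

\begin{lemma}\label{lem:half}
For a fixed tensor $\mathcal B$, the set
\[
\Big\{\sum_{i=1}^gc_iz_i^{\otimes m}:\ c\in\C^g,\ z_i\in\hat X\setminus\{0\},\ \sum_{i=1}^gz_i^{\otimes m}=\mathcal B\Big\}
\]
has dimension at most $(1+d/2)g$.
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be an irreducible component of the variety of tuples $z=(z_i)$ that satisfy the constraints. We bound the rank of the differential of $(z,c)\mapsto\sum c_iz_i^{\otimes m}$ at a generic point of $\mathcal Z\times\C^g$.

Let $\Theta$ be the image of the tangent space $T_z\mathcal Z$ in $\bigoplus_i\C^n/\C z_i$, and let $T_i$ be its projection to the $i$-th summand. Then $\dim T_i\le d$, because $z\mapsto[z_i]$ maps $\mathcal Z$ into $X$. Put $W=\spn\{z_i^{\otimes m}\}$ and define
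\[
\tau:\bigoplus_iT_i\to(\C^n)^{\otimes m}/W,\qquad(\xi_i)\mapsto\frac{\partial}{\partial t}\Big|_{t=0}\sum_i(z_i+t\xi_i)^{\otimes m}.
\]
Differentiating the constraint gives $\Theta\subseteq\ker\tau$. Modulo $W$, the image of our differential is $\{\tau((c_i\xi_i)_i):\xi\in\Theta\}$. Its dimension is at most $\min\{\dim\ker\tau,\rank\tau\}\le dg/2$. Finally, $\dim W\le g$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $N=\dim\Han^m(X)$ and $r_0=\lceil N/(d+1)\rceil$. Suppose that
\begin{equation}\label{eq:threshold}
m\ge\frac e2\Big(\frac kd\Big)^2\,4^{k+11}.
\end{equation}
Then a generic $\mH\in\Han^m(X)$ has $\rank(\mH)\ge r_0$, and every decomposition of $\mH$ into $r_0$ rank one tensors consists of $X$-terms.
\end{theorem}
\begin{proof}
Let $\mathcal N_s$ be the constructible set of tensors in $\Han^m(X)$ that are sums of $s$ rank one tensors, none of them an $X$-term. We first show that
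\begin{equation}\label{eq:Ns}
\dim\mathcal N_s\le(1+5d/8)s .
\end{equation}
By \eqref{eq:threshold}, $D\le1.05\sqrt{em}$ and $kD/m\le3d\cdot2^{-k-12}$. Apply Lemma~\ref{lem:main} with $\Omega$ the set of integers in $[\frac m2-\frac m{4k},\frac m2]$. Then $\#\Omega\ge m/(5k)$, so $\rho\le28kDs/m$. For $j\in\Omega$ we have $(m/j)^k\le2^{k+1}$ and $(m/(m-j))^k\le2^k$. By Proposition~\ref{prop:dim}, the set $\Sigma=\bigcup_{j\in\Omega}\Sigma_{j,\rho}$ satisfies
\[
\dim\Sigma\le3\cdot2^k\rho\le\frac{252}{4096}\,ds\le\frac{ds}{16}.
\]
Every $\mH\in\mathcal N_s$ has an expression \eqref{eq:two} with $\mE,\mE'\in\Sigma$. We can rescale each $z_i$ so that $c_i-c_i'=1$, and then $\sum z_i^{\otimes m}=\mE'-\mE$. By Lemma~\ref{lem:half}, the tensors $\mH$ that arise from a fixed pair $(\mE,\mE')$ form a set of dimension at most $(1+d/2)s$. Adding $2\dim\Sigma$ gives \eqref{eq:Ns}.

Now consider the tensors in $\Han^m(X)$ that have a decomposition of length $r\le r_0$ in which exactly $s$ terms are not $X$-terms. They form a set of dimension at most
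\[
(d+1)(r-s)+(1+5d/8)s=(d+1)r-3ds/8 .
\]
A generic $\mH$ lies in such a set only if this number is at least $N$. Since $(d+1)r_0\le N+d$, this forces $r=r_0$ and $s\le2$.

Lemma~\ref{lem:one} rules out $s=1$. Suppose that $s=2$, and let the two terms be $\bigotimes_pv_p$ and $\bigotimes_pv_p'$. Their sum is in $\Han^m(X)$. It has rank two, because $\mH$ has no shorter decomposition. So $v_p$ and $v_p'$ are independent for at least two values of $p$. For such a $p$, contract the $p$-th factor with a linear form that vanishes at $v_p'$ but not at $v_p$. This shows that $\bigotimes_{q\ne p}v_q\in\Han^{m-1}(X)$. Applying Lemma~\ref{lem:one} for both values of $p$, we find that $\bigotimes_pv_p$ is an $X$-term, a contradiction. Hence $s=0$.
\end{proof}

\begin{corollary}\label{cor:generic}
\begin{itemize}
\item[(i)] A generic $k$-level Hankel tensor $\mH$ of order $m\ge4^{k+11}$ satisfies
\[
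\rank(\mH)=\rank_S(\mH)=\rank_V(\mH)=\brank_V(\mH)=\Big\lceil\frac{N_m}{k+1}\Big\rceil,
\]
and all its rank decompositions are Vandermonde decompositions.
\item[(ii)] Let $X\subseteq\PP^{n-1}$ be any irreducible variety of dimension $d\ge1$. For all large $m$, a generic $\mH\in\Han^m(X)$ satisfies
\[
\rank(\mH)=\rank_S(\mH)=\rank_X(\mH)=\brank_X(\mH)=\Big\lceil\frac{\dim\Han^m(X)}{d+1}\Big\rceil,
\]
and all its rank decompositions consist of $X$-terms.
\end{itemize}
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:secant} and~\ref{thm:generic} with \eqref{eq:chain}, taking $X=V$ in (i) and $V=\PP^{n-1}$ in (ii). For the border ranks, note that the tensors with $\brank_X<r_0$ form a variety of dimension at most $(d+1)(r_0-1)<N$.
\end{proof}

The first example below shows that the order must grow with $k$. The second shows that $\brank$ and $\brank_S$ cannot be added to Corollary~\ref{cor:generic}(ii).

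\begin{example}\label{ex:order}
We have $\Han^m(V)\subseteq\Han^{m-1}(V)\otimes\C^n$, and $\Han^{m-1}(V)$ has a basis of rank one tensors. So $\rank(\mH)\le N_{m-1}$ for every $k$-level Hankel tensor. Take $\mathbb A=\{0,\dots,a\}^k$, so that $N_m=(ma+1)^k$. A generic $\mH$ has $\brank_V(\mH)\ge N_m/(k+1)$, and hence
\[
\frac{\brank_V(\mH)}{\rank(\mH)}\ge\frac1{k+1}\Big(1+\frac1m\Big)^k>\frac{\exp(k/(m+1))}{k+1}.
\]
Thus the equalities of Corollary~\ref{cor:generic}(i) fail for every $a$ when $m+1\le k/\log(k+1)$.
\end{example}

\begin{example}\label{ex:border}
As in the counterexamples of \cite{BGL}, we use a singular point with a large tangent space. Let $X\subset\PP^5$ be the closure of the curve $[1:t^5:t^6:t^7:t^8:t^9]$. The tensors in $\Han^m(X)$ are ordinary Hankel tensors with indices restricted to $\{0,5,6,7,8,9\}$. They have $N=9m-3$ parameters $h_0,h_5,h_6,\dots,h_{9m}$. For generic $\mH$, Sylvester's theorem on binary forms lets us match the $N-6$ consecutive parameters $h_{10},\dots,h_{9m}$ with $\lceil N/2\rceil-3$ $X$-terms. The remainder corresponds to a form $x_0^{m-1}\ell$ with $\ell$ linear, whose symmetric border rank is at most $2$. So for all large $m$,
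\[
\brank(\mH)\le\brank_S(\mH)\le\lceil N/2\rceil-1<\lceil N/2\rceil=\rank(\mH).
\]
\end{example}

\section{Conclusions and Questions}\label{sec:end}

For $k$-level Hankel tensors of any dimension, and of order large in terms of $k$, we have shown the following.
\begin{enumerate}
\item[1)] The Vandermonde border rank exceeds the cp rank by at most a factor $1+O_k(m^{-1/2})$ (Theorem~\ref{thm:all}).
\item[2)] For $k=2$ it never exceeds the cp rank (Theorem~\ref{thm:two}).
\item[3)] For generic tensors the two are equal, and all rank decompositions are Vandermonde decompositions (Corollary~\ref{cor:generic}).
\end{enumerate}
Our proofs use exact decompositions and do not pass to limits. By Example~\ref{ex:border}, a positive answer to the first question below must use more about $V$ than irreducibility.

\begin{question}
Let $k\ge2$ and let $m$ be large. Is $\brank(\mH)=\brank_V(\mH)$ for a generic $k$-level Hankel tensor?
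\end{question}

\begin{question}
Does Theorem~\ref{thm:two} hold for $k\ge3$, with an order bound depending on $k$?
\end{question}

\begin{question}
The best order bound in Corollary~\ref{cor:generic}(i) lies between about $k/\log k$ and $4^{k+11}$. Is it polynomial in $k$?
\end{question}

\appendix
\section{The proof of Lemma~\ref{lem:main}}

The proof has two parts.
\begin{itemize}
\item In Steps 1--3 we split the terms into two groups. Each term in the first group has almost all its factors proportional to one vector of $\hat X$. On the second group, most multilinear forms can be cancelled by equations of $X$.
\item In Steps 4--6 we replace the first group by $X$-terms, discard the second, and bound the error.
\end{itemize}
Subspaces of $\C^s$ attached to a decomposition are also used in the one-level case; see \cite[Section 5]{Li}, which builds on Holden's work. Step 2 is a multilinear variant of the argument with a nonzerodivisor that bounds Waring ranks in \cite{CCG}. The uncrossing in Step 3 is a standard device for submodular functions \cite{Lovasz}.

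\begin{proof}[Proof of Lemma~\ref{lem:main}]
Note that $D\ge em/D\ge e$. Write $\mH=\sum_{i=1}^sv_{i1}\otimes\cdots\otimes v_{im}$. Call $\ell\in R_1$ \emph{admissible} if it vanishes at no $v_{ip}$. Fix such an $\ell$, and put $w_{ip}=v_{ip}/\ell(v_{ip})$ and $\omega_i=\prod_p\ell(v_{ip})$. Then
\[
\mH=\sum_{i=1}^s\omega_i\,w_{i1}\otimes\cdots\otimes w_{im}.
\]

\emph{Step 1: a submodular function.}
For $S\subseteq[m]$, let $P_S$ be the space of multilinear forms in the vector variables $y_p\in\C^n$, $p\in S$. For $F\in P_S$, let $\bar F\in R_{\#S}$ be the form $z\mapsto F(z,\dots,z)$ on $\hat V$. The map $F\mapsto\bar F$ is surjective. Let $\ev(F)\in\C^s$ have $i$-th coordinate $F((w_{ip})_{p\in S})$. Pairing $\mH$ with a multilinear form gives
\begin{equation}\label{eq:pair}
\mH(\bar F)=\sum_{i=1}^s\omega_i\ev(F)_i\qquad(F\in P_{[m]}).
\end{equation}
Define subspaces $J_S\subseteq A_S\subseteq\C^s$ by
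\[
A_S:=\ev(P_S),\qquad J_S:=\{\ev(F):F\in P_S,\ \bar F\text{ vanishes on }X\}.
\]
Both increase with $S$, since multiplication by $\ell(y_p)$ does not change $\ev(F)$.

For $Y\subseteq[s]$, let $\C^Y$ be the space of vectors supported on $Y$, and let $\pi_Y$ be the coordinate projection onto it. Put
\[
\phi_S(Y):=\dim\pi_Y(A_S)-\dim(J_S\cap\C^Y)\ \ge0 .
\]
The dimension of the projection of a subspace is a submodular function of $Y$. Also, $\dim(J_S\cap\C^Y)=\dim J_S-\dim\pi_{[s]\setminus Y}(J_S)$. Hence
\begin{equation}\label{eq:submod}
\phi_S(Y\cup Y')+\phi_S(Y\cap Y')\le\phi_S(Y)+\phi_S(Y').
\end{equation}
Changing $\ell$ multiplies $A_S$ and $J_S$ by the same invertible diagonal matrix. So $\phi_S$ does not depend on $\ell$.

\emph{Step 2: sets on which $\phi_S$ is small.}
For $B\subseteq[m]$ with $\#B\ge e$, let $Y_B$ be the set of $i\in[s]$ for which $\bigotimes_{p\in B}w_{ip}$ is not an $X$-term. We claim that
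\begin{equation}\label{eq:YB}
\phi_S(Y_B)\le(\dim A_S-\dim A_{S\setminus B})+(\dim J_{S\cup B}-\dim J_S).
\end{equation}
By Lemma~\ref{lem:one}, a generic vector in $J_B$ has support exactly $Y:=Y_B$. Coordinatewise multiplication by this vector embeds $\pi_Y(A_{S\setminus B})$ into $J_{S\cup B}\cap\C^Y$. Moreover,
\begin{align*}
\dim\pi_Y(A_S)&\le\dim\pi_Y(A_{S\setminus B})+\dim A_S-\dim A_{S\setminus B},\\
\dim(J_S\cap\C^Y)&\ge\dim(J_{S\cup B}\cap\C^Y)-(\dim J_{S\cup B}-\dim J_S).
\end{align*}
Subtracting the second inequality from the first proves \eqref{eq:YB}.

\emph{Step 3: the choice of the two groups.}
Let $\alpha(l)$ and $\beta(l)$ be the averages of $\dim A_S$ and $\dim J_S$ over all $S$ of size $l$. These functions are nondecreasing, with values in $[0,s]$. For $j\in\Omega$ and $1\le c\le D$, put
\[
\Delta_c(j):=\alpha(j+D)-\alpha(j+D-c)+\beta(j+D+c)-\beta(j+D).
\]
All arguments lie in $[0,m]$. In the sum over $j\in\Omega$, each increment of $\alpha$ or $\beta$ occurs at most $c$ times, so $\sum_j\Delta_c(j)\le2cs$. Since $em\le D^2$, we can fix $j\in\Omega$ with
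\begin{equation}\label{eq:j}
\Delta_D(j)+\frac mD\Delta_e(j)\le\frac{4Ds}{\#\Omega}.
\end{equation}

Choose $S\subseteq[m]$ of size $j+D$ uniformly at random. Then choose $Q\subseteq S$ and $Q'\subseteq[m]\setminus S$ of size $D$ uniformly at random. The sets $S\setminus Q$ and $S\cup Q'$ are uniform of sizes $j$ and $j+2D$. So \eqref{eq:YB} gives
\begin{equation}\label{eq:E1}
\mathbb E\,\phi_S(Y_{Q\cup Q'})\le\Delta_D(j).
\end{equation}
Next let $B$ be a uniform $e$-element subset of $[m]$, independent of $S$. Given $\#(S\cap B)$, each of $S\setminus B$ and $S\cup B$ is uniform, and its size differs from $j+D$ by at most $e$. So \eqref{eq:YB} gives $\mathbb E\,\phi_S(Y_B)\le\Delta_e(j)$.

Let $\mu_i$ be the probability that $i\in Y_B$, and put $Y(t):=\{i:\mu_i>t\}$. For each $S$,
\begin{equation}\label{eq:uncross}
\int_0^1\phi_S(Y(t))\,dt\le\mathbb E_B\,\phi_S(Y_B).
\end{equation}
To see this, list the $\binom me$ sets $Y_B$, and repeatedly replace two incomparable members by their union and intersection. This preserves the number of members containing each $i$. By \eqref{eq:submod}, it does not increase the average of $\phi_S$. It strictly increases the sum of the squared cardinalities, so the process ends with a chain. The average of $\phi_S$ over this chain is the left side of \eqref{eq:uncross}.

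For $t$ uniform in $[0,D/m]$ and independent of $S$, it follows that
\begin{equation}\label{eq:E2}
\mathbb E\,\phi_S(Y(t))\le\frac mD\Delta_e(j).
\end{equation}
By \eqref{eq:submod}, \eqref{eq:j}, \eqref{eq:E1} and \eqref{eq:E2}, we can fix $S,Q,Q',t$ such that $Y:=Y_{Q\cup Q'}\cup Y(t)$ satisfies
\begin{equation}\label{eq:Y}
\phi_S(Y)\le\frac{4Ds}{\#\Omega}.
\end{equation}
These choices are valid for every admissible $\ell$.

Let $G:=[s]\setminus Y$ and $i\in G$. The vectors $v_{ip}$ with $p\in Q\cup Q'$ are proportional to one vector $z_i\in\hat X\setminus\{0\}$, which we fix independently of $\ell$. Put $\zeta_i=z_i/\ell(z_i)$. Let $\nu$ be the largest multiplicity in the list $w_{i1},\dots,w_{im}$. Two random distinct positions carry equal vectors with probability at most $(\nu-1)/(m-1)\le\nu/m$. Since $e\ge2$, we get
\[
1-D/m\le1-\mu_i\le\nu/m .
\]
Thus one vector fills all but at most $D$ positions. It must be $\zeta_i$, which fills at least $2D$ positions. In summary, for $i\in G$,
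\begin{equation}\label{eq:good}
w_{ip}=\zeta_i\ \text{ for all }p\in Q\cup Q',\qquad\#\{p:w_{ip}\ne\zeta_i\}\le D .
\end{equation}

\emph{Step 4: evaluating at $\zeta_i$ by multilinear forms.}
Put $S_0=S\setminus Q$ and $Q=\{q_1,\dots,q_D\}$. For a product $F=\prod_{p\in S_0}f_p(y_p)$ of linear forms, write $\delta_{p,q}=f_p(y_q)\ell(y_p)-f_p(y_p)\ell(y_q)$ and define
\[
\Lambda F:=\sum_{l=0}^D\ \sum_{\substack{p_1<\dots<p_l\\ p_1,\dots,p_l\in S_0}}\ \prod_{\nu=1}^l\delta_{p_\nu,q_\nu}\prod_{\nu=l+1}^D\ell(y_{q_\nu})\prod_{p\in S_0\setminus\{p_1,\dots,p_l\}}f_p(y_p).
\]
This is linear in each $f_p$, so it defines a linear map $\Lambda:P_{S_0}\to P_S$. We have
\begin{equation}\label{eq:lift}
\overline{\Lambda F}=\ell^D\bar F,\qquad\ev(\Lambda F)_i=\bar F(\zeta_i)\quad(i\in G).
\end{equation}
The first identity holds because $\delta_{p,q}=0$ when $y_p=y_q$. For the second, \eqref{eq:good} shows that $\ev(\delta_{p,q_\nu})_i=f_p(\zeta_i)-f_p(w_{ip})$, which is nonzero for at most $D$ values of $p$. Hence $\ev(\Lambda F)_i$ contains every nonzero term in the expansion of
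\[
\prod_{p\in S_0}\Big(f_p(w_{ip})+\big(f_p(\zeta_i)-f_p(w_{ip})\big)\Big)=\bar F(\zeta_i).
\]
With $S_0'=[m]\setminus(S\cup Q')$ and $Q'$ in place of $S_0$ and $Q$, we get a map $\Lambda':P_{S_0'}\to P_{[m]\setminus S}$ that also satisfies \eqref{eq:lift}.

\emph{Step 5: the error after contraction.}
Define
\[
\mE_\ell:=\mH-\sum_{i\in G}\omega_i\zeta_i^{\otimes m}=\mH-\sum_{i\in G}c_i(\ell)z_i^{\otimes m},\qquad c_i(\ell):=\frac{\prod_p\ell(v_{ip})}{\ell(z_i)^m}.
\]
The forms $F\in P_{S_0}$ with $\pi_Y\ev(\Lambda F)\in J_S\cap\C^Y$ make up a subspace of codimension at most $\phi_S(Y)$. Take such an $F$. There is $F_0\in P_S$ such that $\bar F_0$ vanishes on $X$ and $\ev(F_0)=\pi_Y\ev(\Lambda F)$. The $i$-th coordinate of $\ev(\Lambda F-F_0)$ is then $0$ for $i\in Y$, and $\bar F(\zeta_i)$ for $i\in G$.

For any $F'\in P_{S_0'}$, apply \eqref{eq:pair} to $(\Lambda F-F_0)\,\Lambda'F'\in P_{[m]}$. Since $\mH\in\Han^m(X)$ annihilates all multiples of $\bar F_0$, we obtain
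\[
\mH(\ell^{2D}\bar F\bar F')=\sum_{i\in G}\omega_i\bar F(\zeta_i)\bar F'(\zeta_i).
\]
As $\ell(\zeta_i)=1$ and $\bar F'$ ranges over $R_{m-j-2D}$, this says that $\ell^{2D}\bar F\cdot\mE_\ell=0$. The forms $\bar F$ obtained in this way have codimension at most $\phi_S(Y)$ in $R_j$. Therefore
\begin{equation}\label{eq:contracted}
\dim\big(\ell^{2D}\cdot(R_j\cdot\mE_\ell)\big)\le\phi_S(Y).
\end{equation}

\emph{Step 6: the choice of $\ell$.}
For every admissible $\ell$, the image $R_j\cdot\mE_\ell$ of $C_j(\mE_\ell)$ lies in
\[
W:=R_j\cdot\mH+\spn\{z_i^{\otimes(m-j)}:i\in G\}\subseteq R_{m-j}^* .
\]
This space has dimension at most $2s$ and does not depend on $\ell$. By Lemma~\ref{lem:avg}(ii), for generic $\ell$ the kernel of contraction by $\ell^{2D}$ on $W$ has dimension at most $\frac{2kD}{m-j}\cdot2s\le8kDs/m$. With \eqref{eq:Y} and \eqref{eq:contracted}, this gives
\[
\rank C_j(\mE_\ell)\le\frac{4Ds}{\#\Omega}+\frac{8kDs}m=\rho .
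\]

Finally, let $i\in G$. The $i$-th term of the decomposition is not an $X$-term, so some $v_{ip}$ is not proportional to $z_i$. By unique factorization, the rational function $c_i(\ell)$ is not constant. Hence a generic pair $\ell,\ell'$ satisfies $c_i(\ell)\ne c_i(\ell')$ for all $i\in G$. We obtain \eqref{eq:two} with $g=\#G$, $\mE=\mE_\ell$ and $\mE'=\mE_{\ell'}$.
\end{proof}

\end{document}
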